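# Time-Dependent First-Passage Probability of Confined Biased Lattice Random Walks in Arbitrary Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The propagator of a biased lattice random walk in a box, a torus or a combination of the two is known explicitly. Beyond one dimension, however, the first-passage probability has been available only as a generating function. We obtain its time dependence for large domains in every dimension $d\ge2$, for every combination of reflecting and periodic axes and every direction of the bias. It equals the propagator times an explicit survival factor, divided by a lattice constant $G$, with an error that is negligible both time step by time step and in total variation. The survival factor is a single exponential except in two dimensions when the drift line closes on itself, in which case it is built from the heat kernel of the Kronig–Penney model. It follows that on an $N\times N$ torus the first-passage probability has at least of order $N$ peaks. On the same torus the mean first-passage time per site tends to $G$ for irrational bias directions and exceeds $G$ by an explicit amount for every rational one. We also find the shape of these resonances and a finite-size formula valid for all directions.

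## I. Introduction

Random walks with drift describe cells climbing a chemical gradient, tracers pulled through a medium by a field and packets routed across a network. In these settings one usually wants to know when the walker first reaches a given site [1]. The mean first-passage time (MFPT) is only a partial answer, because the drift can make the distribution of arrival times far from featureless.

Building on the unbiased theory [2], Sarvaharman and Giuggioli [3] found the propagator of the confined biased lattice random walk (BLRW) in any dimension. In one dimension they obtained the first-passage probability as a function of time and showed that it can be bimodal. In higher dimensions they obtained its generating function, and the MFPT as a $d$-fold sum. Later work added heterogeneities, multiple targets, hexagonal lattices and persistence [4,5], and found examples with several first-passage peaks. There the time dependence comes from inverting the generating function numerically.

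Large domains have been studied by other means. The MFPT on an unbiased torus with $d\ge3$ is proportional to the volume [6], and hitting times much longer than the mixing time are nearly exponential [7]. Approximations that join short and long times have been developed for small targets and for scale-invariant processes [8–10]. None of these covers a walker drifting around a planar torus or cylinder. Its hitting and mixing times are comparable, and it sweeps past the target many times before it mixes.

Two further results are close in spirit to ours. Chatterjee [11] showed that the relaxation time of empirical averages for a biased walk on the planar torus is of order $N^2$ for rational drift and $N^{4/3}$ for quadratic irrational drift (see also [12]). Tzou and Kolokolnikov [13] used matched asymptotics to study the MFPT to a trap that rotates rapidly in a disk and so acts along its whole orbit.

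Here we derive the time-dependent first-passage probability, in the large-domain limit, for all the reflecting, periodic and combined domains of reference [3] with $d\ge2$. The formula resolves individual passages of the walker, and it identifies the geometries in which the exponential law fails. The exponential envelope in rapidly mixing domains is of the classical type [6,7]. To our knowledge the time-resolved formula for biased walks and the planar results are new.

Section II describes the model and classifies the domains. Section III gives the first-passage probability and Section IV the MFPT. Section V concludes, and the proofs are in the appendices.

## II. Propagators in Large Domains

### A. The exact propagator

At each time step the walker moves by $\mp\vec e_j$ with probability $q_j(1\pm g_j)/(2d)$, and otherwise pauses. Its drift is $v_j=-q_jg_j/d$. The parameters are fixed, with $0<q_j\le1$, $|g_j|<1$ and $\sum_jq_j<d$; the last condition removes parity effects. We take $d\ge2$, and $\vec g\ne0$ if $d=2$.

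Axis $j$ has sites $1,\dots,N_j$ and is periodic or reflecting. On a reflecting axis a step that would leave the domain becomes a pause. The propagator is [3]

$$
P_{\vec n_0}(\vec n,t)=\sum_{\vec k}\lambda_{\vec k}^{\,t}\prod_{j=1}^dh_{k_j}(n_j,n_{0j}),\qquad \lambda_{\vec k}=1+\frac1d\sum_js_{k_j},\tag{1}
$$

with $0\le k_j<N_j$. Dropping the axis label, the ingredients are as follows.

- On a periodic axis, $h_k=e^{2\pi ik(n-n_0)/N}/N$ and $s_k=q[\cos(2\pi k/N)-1]+iqg\sin(2\pi k/N)$.
- On a reflecting axis, $s_0=0$ and $s_k=q[\sqrt{1-g^2}\cos(\pi k/N)-1]$ for $k\ge1$.
- If that axis is unbiased, $h_0=1/N$ and $h_k=(2/N)\cos[\pi k(n-\frac12)/N]\cos[\pi k(n_0-\frac12)/N]$.
- If it is biased, $h_0=f^{n-1}(1-f)/(1-f^N)$ with $f=(1-g)/(1+g)$. Of the other $h_k$ we need only that they are bounded by $e^{CN}$.

We write $P(t)=P_{\vec n_0}(\vec n,t)$ and $p(t)=P_{\vec n}(\vec n,t)$. The first-passage probability from $\vec n_0$ to $\vec n$ is $F(t)$, its mean is $T$, and $\Omega=\prod_jh_0$ is the steady-state probability at the target.

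### B. The large-domain limit

Let $V=\prod_jN_j$ and, from now on, $N=V^{1/d}$. We let $N\to\infty$ with

$$
N_j/N\to L_j>0,\qquad n_j/N_j\to y_j,\qquad n_{0j}/N_j\to y_{0j}.
$$

The points $\vec y$ and $\vec y_0$ are distinct points of the limiting domain, and neither lies on a reflecting wall.

Near the target the lattice enters only through $G=\sum_{t\ge0}P^\infty(\vec0,t)$, where $P^\infty$ is the unbounded propagator from the origin. This is the mean number of visits of the unbounded walker to its starting site. Passing to continuous time makes the coordinates independent and gives

$$
G=d\int_0^\infty\prod_{j=1}^de^{-q_js}I_0(c_js)\,ds,\qquad c_j=q_j\sqrt{1-g_j^2}.\tag{2}
$$

For $d=2$ this is a known elliptic integral [14]. With $\rho^2=(q_1+q_2)^2-(c_1-c_2)^2$, one has $G=4\mathbf K(k)/(\pi\rho)$ at modulus $k=2\sqrt{c_1c_2}/\rho$.

### C. Resonant and non-resonant domains

If $d\ge3$, or if some reflecting axis is biased, then $\Omega N^2\to0$. We call these domains *rapidly mixing*.

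The other domains are *marginal*, with $\Omega N^2=1$. They are the planar torus and the planar cylinder biased along its periodic axis. For them we set

$$
\tau=\frac tV,\qquad\omega_j=\frac{v_j}{N_j},\qquad\Gamma_{ij}=\frac{\frac12q_i\delta_{ij}-v_iv_j}{L_iL_j},
$$

and we denote by $\mathcal N_\tau$ the centred Gaussian density with covariance $\tau\Gamma$.

On the torus, define the detuning of an integer vector $\vec m\neq0$ by

$$
w_N(\vec m)=V\,\vec m\cdot\vec\omega=m_1v_1N_2+m_2v_2N_1 .\tag{3}
$$

The torus is *resonant* if $w_N(\vec m)$ has a finite limit $w$ for some $\vec m$ with coprime entries. The drift line then closes on itself, or nearly so, and $\vec m$ is unique up to sign. The torus is *non-resonant* if $|w_N(\vec m)|\to\infty$ for every $\vec m\ne0$. Any sequence of tori has a subsequence of one of these two kinds.

We count the marginal cylinder as resonant and all rapidly mixing domains as non-resonant.

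## III. Time Dependent First-Passage Probability

A walker that finds the target makes on average $G$ visits before moving away. One therefore expects $F(t)$ to be $P(t)/G$, reduced by the chance of an earlier encounter. Our main result is that, in every domain of Section II, $F$ is given by

$$
W(t)=\frac{P(t)\,S(t)}{G},\tag{4}
$$

with the survival factor $0<S\le1$ of equation (6), (9) or (11) below. The precise statement, proved in Appendix E, is that as $N\to\infty$

$$
\sup_{t\ge1}\frac{|F(t)-W(t)|}{H(t)}\to0
\qquad\text{and}\qquad
\sum_{t\geq0}|F(t)-W(t)|\to0 .\tag{5}
$$

Here $H(t)=t^{-d/2}$ for $t\le N^2$ and $H(t)=\Omega$ for $t>N^2$. The function $H$ is the height of the spreading probability packet at short times and the steady-state value at long times. No smoothing in time is involved.

### A. Non-resonant domains

In all non-resonant domains

$$
S(t)=e^{-\Omega t/G}.\tag{6}
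$$

This covers every domain with $d\ge3$, every biased box, and the square torus with irrational $v_2/v_1$. In the last case the walker is absorbed before it has mixed. Equation (6) holds nonetheless because, seen from the drifting packet, the target sweeps the torus uniformly.

### B. The resonant torus

At resonance the target sweeps only a closed lane. The transverse coordinate $a=\vec m\cdot\vec y$ diffuses with variance $\sigma^2\tau$, and the walker is absorbed at a finite rate when $a$ lies on the lane. Define

$$
\sigma^2=\vec m\cdot\Gamma\vec m=\frac{q_1m_1^2}{2L_1^2}+\frac{q_2m_2^2}{2L_2^2},\qquad\gamma=\frac1{G\sigma^2},\qquad K_\tau(a)=\frac{e^{-a^2/2\sigma^2\tau}}{\sqrt{2\pi\sigma^2\tau}}.\tag{7}
$$

Let $Q_\tau(a)$ be the heat kernel, between $a$ and $0$, of the Kronig–Penney operator [15] $\frac{\sigma^2}2\partial_a^2-G^{-1}\sum_{i\in\mathbb Z}\delta(a-i)$. For integer $j$ and $0\le x<1$ it is (Appendix B)

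$$
Q_\tau(j+x)=\frac1\pi\int\limits_{\kappa>0,\ |D(\kappa)|<1}\!\!\!\operatorname{sgn}(\sin\kappa)\,\frac{\sin[\kappa(1-x)]\cos(j\varphi)+\sin(\kappa x)\cos[(j+1)\varphi]}{\sin\varphi}\,e^{-\sigma^2\kappa^2\tau/2}\,d\kappa,\tag{8}
$$

where $D(\kappa)=\cos\kappa+\gamma\kappa^{-1}\sin\kappa$ and $\varphi=\arccos D(\kappa)$.

The survival factor is an average of $Q_\tau/K_\tau$ over the images $\vec x\in\vec y-\vec y_0+\mathbb Z^2$ of the target:

$$
S(t)=\frac{\sum_{\vec x}\mathcal N_\tau(\vec x-\vec\omega t)\,Q_\tau(\vec m\cdot\vec x)/K_\tau(\vec m\cdot\vec x)}{\sum_{\vec x}\mathcal N_\tau(\vec x-\vec\omega t)}.\tag{9}
$$

The coarse-grained law is no longer exponential. For $w=0$, let $\xi\in[0,1)$ be the fractional part of $\vec m\cdot(\vec y_0-\vec y)$ and let $u=\sqrt{2s}/\sigma$. Then

$$
\sum_tF(t)e^{-st/V}\to\frac{\cosh[u(\xi-\frac12)]}{\cosh(u/2)+G\sigma^2u\sinh(u/2)} .\tag{10}
$$

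### C. The cylinder

Take axis 1 periodic and biased, and axis 2 reflecting and unbiased. Now $\sigma^2=\Gamma_{22}$, and again $\gamma=1/(G\sigma^2)$. Let $y_<$ and $y_>$ be the smaller and the larger of $y_2$ and $y_{02}$. Then

$$
S(t)=\frac{\sum_\kappa 2\kappa\cos(\kappa y_<)\cos[\kappa(1-y_>)]\,e^{-\sigma^2\kappa^2\tau/2}/Z'(\kappa)}{1+2\sum_{k\ge1}\cos(\pi ky_2)\cos(\pi ky_{02})\,e^{-\sigma^2\pi^2k^2\tau/2}},\tag{11}
$$

where $\kappa$ runs over the positive zeros of $Z(\kappa)=\kappa\sin\kappa-2\gamma\cos(\kappa y_2)\cos[\kappa(1-y_2)]$.

### D. Number of peaks

A lap around a marginal domain takes of order $N$ steps, whereas the packet spreads over the domain in of order $N^2$ steps. The oscillations of $P(t)$ thus persist over the whole time scale of absorption, and equation (4) passes them on to $F(t)$.

We prove in Appendix F that in every marginal domain, resonant or not, $F(t)$ has at least $cN$ local maxima for large $N$, with $c>0$ independent of $N$. In two dimensions the few peaks observed in references [3,4] therefore give way to a number that grows without bound.

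## IV. Mean First-Passage Time

### A. Closed forms

The $d$-fold sum for the MFPT has the limit (Appendix D)

$$
\Omega T\to G+\mathcal T,\tag{12}
$$

where

$$
\mathcal T=\begin{cases}0,&\text{non-resonant domains},\\[4pt]
\dfrac1w\left[\dfrac{1-e^{-2w\xi/\sigma^2}}{1-e^{-2w/\sigma^2}}-\xi\right],&\text{resonant torus},\\[10pt]
\left[y_2^2+(1-y_2)^2-y_<^2-(1-y_>)^2\right]/\sigma^2,&\text{marginal cylinder}.\end{cases}\tag{13}
$$

At $w=0$ the second line becomes $\xi(1-\xi)/\sigma^2$. In the resonant cases $\mathcal T$ is the mean time to find the lane, and $G$ is the mean time to be absorbed once the lane has been found.

Let $\overline T$ be the MFPT averaged over all starting sites. On the resonant torus

$$
\frac{\overline T}V\to G+\frac1{2w}\left[\coth\frac w{\sigma^2}-\frac{\sigma^2}w\right],\tag{14}
$$

while on the non-resonant torus $\overline T/V\to G$. For the $N\times N$ torus with $q_1=q_2=q$ this gives

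$$
\frac{\overline T}{N^2}\to\begin{cases}G+\dfrac1{3q(a^2+b^2)},&g_1:g_2=a:b\text{ with }a,b\text{ coprime integers},\\[8pt]G,&g_2/g_1\text{ irrational}.\end{cases}\tag{15}
$$

Since $G$ is smooth in $\vec g\ne0$, the limit is discontinuous at every rational direction and continuous at every irrational one, like Thomae's function.

The leading order is also sensitive to single rows of the lattice. With $g_1=g_2=g$, $q_1=q_2=q$ and $N_2=N_1+k$ for fixed $k$, the excess in equation (14) is $[\coth(gk/2)-2/(gk)]/(qgk)$.

### B. Finite-size formula on the planar torus

One expression covers all directions at finite $N$. Label the axes so that $v_1\neq0$, and put

$$
\alpha=\frac{v_2N_1}{v_1N_2},\qquad\beta=\frac{\pi^2(q_2v_1^2+q_1v_2^2)N_1}{|v_1|^3N_2^2}.
$$

We show in Appendix G that

$$
\overline T=GV+\frac{N_1}{|v_1|}\sum_{k=1}^\infty\left[\frac{\sinh(\beta k^2)}{\cosh(\beta k^2)-\cos(2\pi\alpha k)}-1\right]+O(N\ln N).\tag{16}
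$$

The error is uniform over compact sets of parameters with $g_1\ne0$ and of aspect ratios.

Suppose that the torus is square and that $\alpha$ is badly approximable, as the golden mean is. Equation (16) then gives

$$
\overline T=GN^2+O(N^{4/3}\ln N).\tag{17}
$$

The exponent $4/3$ is the one found in reference [11] for the relaxation time.

## V. Conclusions

For $d\ge2$ the first-passage probability of the confined BLRW was known through its generating function. In large domains it has the explicit form (4), for any combination of reflecting and periodic axes. The survival factor is exponential unless the domain is planar and the drift line closes. The same distinction governs the MFPT, whose leading term on the planar torus depends on the arithmetic of the bias direction.

Unlike the propagator (1), these formulas are asymptotic. We have proved explicit rates only in equations (16) and (17). Targets at a microscopic distance from a wall or from the starting site, and biases that vanish as the domain grows, are not treated here.

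## Appendix A: Bounds on the Propagator

Throughout the appendices $C$ and $c$ are positive constants, independent of $N$ and $t$, that may change from line to line. They do not depend on the cut-offs $A,\delta,\varepsilon,\Lambda$ unless a subscript says so. The symbol $o(1)$ refers to $N\to\infty$ at fixed cut-offs.

### 1. Long times

For any starting site $\vec n'$, any $\varepsilon>0$, large $N$ and $t\ge\varepsilon N^2$,

$$
|P_{\vec n'}(\vec n,t)-\Omega|\le C_\varepsilon\Omega e^{-ct/N^2},\qquad|P_{\vec n'}(\vec n,t+1)-P_{\vec n'}(\vec n,t)|\le C_\varepsilon\Omega/N.\tag{A1}
$$

To see this, write $\lambda_{\vec k}=r_0+\sum_j(q_j/d)z_j$, with $r_0=1-\sum_jq_j/d>0$ and $|z_j|\le1$.

If $k_j\ne0$ on a biased reflecting axis, then $|z_j|\le\sqrt{1-g_j^2}$ and so $|\lambda_{\vec k}|\le e^{-c}$. These terms of equation (1) add up to at most $e^{CN-ct}$. This is negligible in (A1), because $\Omega\ge e^{-CN}$.

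Each remaining term has a coefficient of modulus at most $2^d\Omega$. Take the periodic indices in $(-N_j/2,N_j/2]$. Since $r_0>0$,

$$
|\lambda_{\vec k}|\le e^{-c|\vec k|^2/N^2},\qquad|1-\lambda_{\vec k}|\le C|\vec k|/N.\tag{A2}
$$

Summing over $\vec k$ gives (A1).

### 2. Short times

We show that for $1\le t\le2N^2$

$$
P(t),\,p(t)\le Ct^{-d/2},\qquad|P(t+1)-P(t)|\le Ct^{-(d+1)/2},\tag{A3}
$$

and that for $A\ge1$ and $\delta\le1$

$$
\sum_{A<t\le\delta N^2}p(t)\le C(A^{-1/2}+\delta^{1/2})+o(1),\qquad\sum_{t\le\delta N^2}P(t)\le C\delta^{1/2}+o(1).\tag{A4}
$$

*Removal of biased walls.* Making the biased reflecting axes infinite changes $P$ and $p$ by at most $Ce^{-cN}$. Indeed, the two walks can be coupled until one of those coordinates reaches an end site. Say $g_j>0$, so that $f<1$.

The probability of reaching the uphill end during the coupling is at most $e^{-cN}$. After reaching site 1, either walk has coordinate $n_j$ at any given later time with probability at most $f^{n_j-1}\le e^{-cN}$. For the unbounded walk this is the gambler's ruin formula. For the confined walk it follows from stationarity, since $h_0(n_j)/h_0(1)=f^{n_j-1}$.

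*Images.* With these walls removed, the propagator from $\vec n'$ is $\sum_{\vec x}P^\infty(\vec x-\vec n',t)$. The coordinate $x_j$ runs over $n_j+N_j\mathbb Z$ on periodic axes and over $\{n_j,1-n_j\}+2N_j\mathbb Z$ on unbiased reflecting axes. It equals $n_j$ on the other axes.

The unbounded propagator obeys

$$
P^\infty(\vec x,t)\le Ct^{-d/2}e^{-c|\vec x-\vec vt|^2/t}.\tag{A5}
$$

To prove this, tilt the step law by $e^{\vec\eta\cdot\vec x}$, with $\vec\eta=c_0(\vec x-\vec vt)/t$ and $c_0$ small. The vector $\vec\eta$ is bounded, because only $|\vec x|\le t$ matters. Fourier inversion bounds the tilted propagator by $Ct^{-d/2}$. Undoing the tilt costs a factor of at most $\exp[-\vec\eta\cdot(\vec x-\vec vt)+Ct|\vec\eta|^2]$, which gives (A5).

Summing (A5) over the images yields the first part of (A3). The image sum consists of at most $2^d$ propagators on products of lines and of circles longer than $cN$. Its increment in time is therefore bounded by a constant times the average of $|\vec\zeta|e^{-ct|\vec\zeta|^2}$ over the allowed wave vectors $\vec\zeta$. This gives the second part of (A3).

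*Dyadic blocks.* Consider the times $t\in[t_*,2t_*]$ with $t_*\le N^2$. For $d\ge3$, equation (A3) bounds the sum over the block by $Ct_*^{-1/2}$.

For $d=2$, choose an axis with $v_j\ne0$. The Gaussian factor of the other axis sums over its images to at most $C$. Along axis $j$, each image contributes at most $C\sqrt{t_*}$ to the sum over $t$. At most $C(1+t_*/N)$ images lie within $N$ of the path of the drift, and the rest form a Gaussian tail. The block thus contributes at most $C(t_*^{-1/2}+t_*^{1/2}/N)$.

Adding the blocks proves the first part of (A4). The second part follows in the same way, because $P(t)=0$ for $t<cN$.

## Appendix B: Diffusion with Absorbing Points

The kernel $Q_\tau$ satisfies Duhamel's identity

$$
Q_\tau(a)+\frac1G\int_0^\tau\sum_{i\in\mathbb Z}Q_{\tau'}(a-i)K_{\tau-\tau'}(i)\,d\tau'=K_\tau(a).\tag{B1}
$$

Let a hat denote the Laplace transform in $\tau$, and put $u=\sqrt{2s}/\sigma$. Between integers,

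$$
\widehat Q(j+x)=\frac{\widehat Q(j)\sinh[u(1-x)]+\widehat Q(j+1)\sinh(ux)}{\sinh u}.\tag{B2}
$$

At the integer $j$ the derivative jumps by $2\gamma\widehat Q(j)-2\delta_{j0}/\sigma^2$. This is a three-term recurrence, whose decaying solution is

$$
\widehat Q(j)=\frac{\sinh u}{\pi\sigma^2u}\int_0^\pi\frac{\cos(j\varphi)\,d\varphi}{\cosh u+\gamma u^{-1}\sinh u-\cos\varphi}.
$$

For fixed $\varphi\in(0,\pi)$, the fraction $\sinh u/[\sigma^2u(\cosh u+\gamma u^{-1}\sinh u-\cos\varphi)]$ is the resolvent kernel at the origin of the self-adjoint problem on one cell with Bloch phase $\varphi$. Its poles are simple and lie at $s=-\sigma^2\kappa^2/2$ with $D(\kappa)=\cos\varphi$. The residue $-\sin\kappa/D'(\kappa)$ is the squared modulus of an eigenfunction, so it equals $|\sin\kappa/D'(\kappa)|$. Summing the residues, using (B2) and substituting $|d\varphi|=|D'(\kappa)|\,d\kappa/\sin\varphi$ gives equation (8).

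For the cylinder, let $K^r_\tau$ be the kernel of diffusion on $[0,1]$ with reflecting ends. Let $Q^r_\tau$ be the same kernel with absorption $G^{-1}\delta(a-y_2)$. Between $y_{02}$ and $y_2$,

$$
\widehat K^r=\frac{2\cosh(uy_<)\cosh[u(1-y_>)]}{\sigma^2u\sinh u},\qquad\widehat Q^r=\frac{\widehat K^r(y_{02},y_2)}{1+\widehat K^r(y_2,y_2)/G}.\tag{B3}
$$

The poles of $\widehat Q^r$ lie at $u=i\kappa$ with $Z(\kappa)=0$. These zeros are simple, since $Z$ is the Wronskian of a Sturm–Liouville problem. Taking residues shows that equation (11) is $Q^r_\tau/K^r_\tau$.

We need two more properties of the survival factor, valid in all domains:

$$
0\le1-S(t)\le C(t/N^2)^{1/2}\quad(t\le N^2),\qquad S(t)\le Ce^{-c\Omega t}.\tag{B4}
$$

Both are clear for equation (6).

In the resonant cases the Feynman–Kac formula gives $Q_\tau/K_\tau=\langle e^{-\ell/G}\rangle$, where $\ell$ is the total local time of a Brownian bridge at the integers. A Gaussian density summed over the integers is at most one plus its maximum. Hence $\langle\ell\rangle\le\tau+C\sqrt\tau$, which proves the first bound. The cylinder is treated in the same way after unfolding.

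For $\tau\ge1$, equations (9) and (11) are bounded by a constant times the probability that the absorbed transverse diffusion survives to time $\tau-1$. For equation (9) this is seen from the factorisation (C3) below, with $w_N$ in place of $w$. That diffusion lives on a circle or an interval and has bounded drift. Its chance of absorption in unit time is therefore bounded below, which proves the second bound.

## Appendix C: Averaging over Laps in Marginal Domains

On the torus, for each fixed $\vec k$,

$$
\ln\lambda_{\vec k}=-2\pi i\,\vec k\cdot\vec\omega-2\pi^2\,\vec k\cdot\Gamma\vec k/V+o(1/V).
$$

A corresponding expansion holds on the cylinder. We insert it in equation (1), use (A2) for dominated convergence and apply Poisson summation. Uniformly for $\tau$ in compact subsets of $(0,\infty)$, the result is

$$
VP(t)=\Phi_\tau(\theta_t)+o(1),\quad Vp(t)=\Psi_\tau(\theta_t)+o(1),\quad GVW(t)=U_\tau(\theta_t)+o(1).\tag{C1}
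$$

Here $\theta_t=\varpi t$ is a fast phase on a unit torus $\mathbb T$ of dimension one or two. The functions $\Phi,\Psi,U$ are continuous, and $\Psi$ is $\Phi$ with $\vec y_0=\vec y$. We now list them and verify in each case that

$$
U_\tau(\theta)+\frac1G\int_0^\tau d\tau'\int_{\mathbb T}d\theta'\,U_{\tau'}(\theta')\Psi_{\tau-\tau'}(\theta-\theta')=\Phi_\tau(\theta).\tag{C2}
$$

*Non-resonant torus.* Here $\varpi=\vec\omega$, $\Phi_\tau(\theta)=\sum_{\vec x}\mathcal N_\tau(\vec x-\theta)$ and $U_\tau=e^{-\tau/G}\Phi_\tau$. The convolution of $\Phi_{\tau'}$ with $\Psi_{\tau-\tau'}$ is $\Phi_\tau$, and (C2) follows.

*Resonant torus.* Choose an integer vector $\vec m'$ with $\det(\vec m,\vec m')=1$, and set

$$
\varpi=\vec m'\cdot\vec\omega,\qquad a_i=\vec m\cdot(\vec y-\vec y_0)+i,\qquad b=\vec m'\cdot(\vec y-\vec y_0),\qquad\chi=\vec m\cdot\Gamma\vec m'/\sigma^2 .
$$

Let $\vartheta_\tau$ be the 1-periodised Gaussian of variance $\tau(\vec m'\cdot\Gamma\vec m'-\chi^2\sigma^2)$. Let $E_\tau(a)=e^{wa/\sigma^2-w^2\tau/2\sigma^2}$, so that $K_\tau(a-w\tau)=K_\tau(a)E_\tau(a)$. In the coordinates $(\vec m\cdot\vec x,\vec m'\cdot\vec x)$ the Gaussian $\mathcal N_\tau$ factorises, and

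$$
\Phi_\tau(\theta)=\sum_{i\in\mathbb Z}K_\tau(a_i)E_\tau(a_i)\,\vartheta_\tau\big(b-\theta-\chi(a_i-w\tau)\big).\tag{C3}
$$

The function $U$ is the same sum with $Q_\tau$ in place of $K_\tau$. In (C2) the integral over $\theta'$ combines the two factors $\vartheta$ into $\vartheta_\tau$, and $E_{\tau'}(a)E_{\tau-\tau'}(a')=E_\tau(a+a')$. Collecting terms with the same total displacement $a_i$ reduces (C2) to (B1).

*Cylinder.* Here $\varpi=\omega_1$ and $\vartheta_\tau$ has variance $\tau\Gamma_{11}$. One has $\Phi_\tau=\vartheta_\tau(y_1-y_{01}-\theta)K^r_\tau$ and $U_\tau=\vartheta_\tau(y_1-y_{01}-\theta)Q^r_\tau$. Equation (C2) reduces to the second identity in (B3).

In all three cases $0\le U\le\Phi$, and

$$
\int_{\mathbb T}\Phi_\tau\,d\theta,\ \int_{\mathbb T}\Psi_\tau\,d\theta\le C(1+\tau^{-1/2}).\tag{C4}
$$

The phase is also equidistributed. For every non-zero integer vector $l$ we have $l\cdot\varpi\to0$ and $V|l\cdot\varpi|\to\infty$. The sum of $e^{2\pi il\cdot\theta_t}$ over any interval of times is therefore at most $C/|l\cdot\varpi|=o(V)$.

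Now approximate a continuous function $\phi$ by functions that are piecewise constant in $\tau$ and trigonometric polynomials in $\theta$. This gives

$$
\frac1V\sum_{\tau_1V<t<\tau_2V}\phi(t/V,\theta_t)\to\int_{\tau_1}^{\tau_2}d\tau\int_{\mathbb T}d\theta\,\phi(\tau,\theta).\tag{C5}
$$

The convergence is uniform over bounded $\tau_1,\tau_2$ and over bounded equicontinuous families of $\phi$.

## Appendix D: Derivation of the Mean First-Passage Time

The renewal relation for generating functions is $\widetilde F=\widetilde P/\widetilde p$ [6]. Both $\widetilde P$ and $\widetilde p$ have the singular part $\Omega/(1-z)$. Expanding at $z=1$ gives

$$
\Omega T=\sum_{t\ge0}[p(t)-P(t)].\tag{D1}
$$

For fixed $A$ and large $N$ we have $p(t)=P^\infty(\vec0,t)$ whenever $t\le A$. By (A4), with $A\to\infty$, the times $t\le\delta N^2$ contribute $G+O(\delta^{1/2})+o(1)$ to (D1).

In rapidly mixing domains (A1) bounds the remaining sum by $C_\delta\Omega N^2\to0$. In marginal domains we use (A1) for the tail, and (C1) and (C5) for the rest. Letting $\delta\to0$ gives equation (12) with

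$$
\mathcal T=\int_0^\infty d\tau\int_{\mathbb T}d\theta\,(\Psi_\tau-\Phi_\tau).
$$

On the non-resonant torus both $\theta$ integrals equal one, so $\mathcal T=0$.

On the resonant torus they are the transition densities to $0$, from $0$ and from $\xi$, of a diffusion with drift $w$ on the unit circle. The backward equation gives $\frac{\sigma^2}2\mathcal T''+w\mathcal T'=-1$, with $\mathcal T(0)=\mathcal T(1)=0$. The solution is the second line of equation (13).

On the cylinder $\mathcal T$ is the limit of $\widehat K^r(y_2,y_2)-\widehat K^r(y_{02},y_2)$ as $s\to0$. By (B3) this is the third line.

For $\overline T$ on the torus, $P(t)$ is replaced by $1/V$ in (D1). The same argument gives $G+\int_0^1\mathcal T\,d\xi$, which is equation (14). Equation (15) is the case $\vec m=(b,-a)$, $w=0$, $\sigma^2=q(a^2+b^2)/2$.

## Appendix E: Derivation of the First-Passage Probability

Let $*$ denote convolution in time and $R(t)$ the first-return probability to $\vec n$. Then $0\le R\le p$ and $\sum_tR(t)=1$. The renewal relations are $P=F*p$ and $\widetilde p\,(1-\widetilde R)=1$. In terms of the residual $e=W*p-P$ they give

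$$
W-F=e-R*e .\tag{E1}
$$

It is thus enough to show that $W$ nearly solves the renewal equation.

### 1. The residual

Fix $0<\varepsilon<1<\Lambda$. We claim that

$$
\sup_{\varepsilon N^2\le t\le\Lambda/\Omega}|e(t)|=o(\Omega).\tag{E2}
$$

Take $\delta<\varepsilon/2$ and split $(W*p)(t)=\sum_rp(r)W(t-r)$ into four ranges of $r$. We use $W\le P/G$ throughout.

- For $r\le A$ we have $W(t-r)=W(t)+o(\Omega)$, by (A1) or (C1). This range gives $W(t)\sum_{r\le A}P^\infty(\vec0,r)+o(\Omega)$. By (A5) the last sum is $G+O(A^{-1/2})$.
- The range $A<r\le\delta N^2$ gives at most $C_\varepsilon\Omega(A^{-1/2}+\delta^{1/2})+o(\Omega)$, by (A1) and (A4).
- The range $t-r\le\delta N^2$ gives at most $C_\varepsilon\Omega\delta^{1/2}+o(\Omega)$, by the same two bounds.
- The remaining range is $J(t)=\sum_{\delta N^2<t'<t-\delta N^2}W(t')p(t-t')$.

Hence

$$
|e(t)|\le|GW(t)+J(t)-P(t)|+C_\varepsilon\Omega(A^{-1/2}+\delta^{1/2})+o(\Omega).\tag{E3}
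$$

In a rapidly mixing domain, (A1) lets us replace $p$ and $P$ by $\Omega$ inside $J$. The cost is $C_\delta\Omega^2N^2=o(\Omega)$. Summing the geometric series gives $J=\Omega(1-e^{-\Omega t/G})+o(\Omega)$, so that

$$
GW+J-P=[\Omega-P(t)](1-e^{-\Omega t/G})+o(\Omega).
$$

The product is at most $C_\varepsilon\Omega^2te^{-ct/N^2}\le C_\varepsilon\Omega^2N^2=o(\Omega)$ in modulus.

In a marginal domain we have $\theta_{t-t'}=\theta_t-\theta_{t'}$. By (C1) and (C5), uniformly in $t$,

$$
VJ(t)=\frac1G\int_\delta^{\tau-\delta}d\tau'\int_{\mathbb T}d\theta'\,U_{\tau'}(\theta')\Psi_{\tau-\tau'}(\theta_t-\theta')+o(1).
$$

By (C4), extending the integral to $(0,\tau)$ changes it by at most $C_\varepsilon\delta^{1/2}$. Equation (C2) then gives $|GW+J-P|\le C_\varepsilon\Omega\delta^{1/2}+o(\Omega)$.

In both cases, letting $N\to\infty$, then $A\to\infty$ and $\delta\to0$ in (E3) proves (E2).

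### 2. Intermediate times

By (A4), the early part of the residual is small in sum:

$$
\sum_{t\le\delta N^2}|e(t)|\le\sum_{t\le\delta N^2}P(t)\,\Big[1+\frac1G\sum_{r\le\delta N^2}p(r)\Big]\le C\delta^{1/2}+o(1).
$$

Let $\varepsilon N^2\le t\le\Lambda/\Omega$ and $\delta<\varepsilon/2$. In (E1) we use $\sum R=1$ for the late part of $e$, and $R\le p\le C_\varepsilon\Omega$ for the early part. This gives

$$
|W(t)-F(t)|\le2\sup_{\delta N^2\le t'\le\Lambda/\Omega}|e(t')|+C_\varepsilon\Omega\,[\delta^{1/2}+o(1)].
$$

Applying (E2) with $\delta$ in place of $\varepsilon$, and then letting $\delta\to0$, we obtain

$$
\sup_{\varepsilon N^2\le t\le\Lambda/\Omega}|W(t)-F(t)|=o(\Omega).\tag{E4}
$$

### 3. Short times

For $t<cN$ both $F$ and $W$ vanish. For $cN\le t\le\varepsilon N^2$ we use $F=P-R*P$ and split the sum over the argument $r$ of $R$.

For $r\le A$, $R(r)$ is the first-return probability of the unbounded walk, whose total mass is $1-1/G$. By (A3), $P(t-r)=P(t)+o(t^{-d/2})$ in this range.

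For $A<r\le t/2$ we bound $P(t-r)$ by $Ct^{-d/2}$. For $r>t/2$ we bound $R(r)$ by $Ct^{-d/2}$. By (A4) these two ranges give at most $Ct^{-d/2}[A^{-1/2}+\varepsilon^{1/2}+o(1)]$.

Letting $A\to\infty$ after $N\to\infty$, and using the first part of (B4), we find

$$
\limsup_{N\to\infty}\ \sup_{1\le t\le\varepsilon N^2}t^{d/2}|F(t)-W(t)|\le C\varepsilon^{1/2}.\tag{E5}
$$

### 4. Long times

Appendix D shows that $T\le C/\Omega$. By Markov's inequality, the target is still unvisited at time $\Lambda/(2\Omega)$ with probability at most $C/\Lambda$. We apply the Markov property $\lceil N^2\rceil$ steps before $t$ and use (A1). For large $\Lambda$ and $t>\Lambda/\Omega$ this gives $F(t)\le C\Omega/\Lambda$.

In the same range $W(t)\le C\Omega e^{-c\Omega t}$, by (A1) and (B4). We combine these two bounds with (E4) and (E5), noting that $\Omega\le CH(t)$. Letting $\varepsilon\to0$ and $\Lambda\to\infty$ proves the first part of equation (5).

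For the second part, the times $t\le\varepsilon N^2$ contribute at most $C\varepsilon^{1/2}+o(1)$, by $F\le P$ and (A4). The intermediate times contribute $o(1)$, by (E4). The times $t>\Lambda/\Omega$ contribute at most $C/\Lambda$. This completes the proof of equation (5).

To obtain equation (10), integrate (C2) over $\theta$ and take Laplace transforms. By equation (5), the limit in (10) is $\widehat\Phi/(G+\widehat\Psi)$, where the hats now include the $\theta$ integral. For $w=0$ one has $\widehat\Phi=\cosh[u(\xi-\frac12)]/[\sigma^2u\sinh(u/2)]$, and $\widehat\Psi$ is its value at $\xi=0$.

## Appendix F: Counting the Peaks

We first find an $l$ with $|l\cdot\varpi|\ge c/N$ for which the $l$-th Fourier coefficient of $U_1(\theta)$ is non-zero.

On the cylinder and on the non-resonant torus, $U_1$ is a multiple of a periodised Gaussian. The first harmonic along a biased axis then serves.

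On the resonant torus, the coefficient is a non-zero multiple of $\sum_jQ_1(a_j)E_1(a_j)e^{2\pi il\chi j}$. The weights are positive and summable. The sum is therefore non-zero once $l\chi$ is close enough to an integer, which happens for some $l\ge1$.

By continuity, (C1), (C5) and (E4), there is an interval $[\tau_1,\tau_2]$ around $\tau=1$ such that

$$
\sum_{\tau_1V<t<\tau_2V}F(t)e^{-2\pi il\cdot\theta_t}
$$

has a non-zero limit.

Suppose that $F$ has $M$ local maxima in this interval, a flat top counting once. Since $F\le C/V$ there, its total variation is at most $C(M+1)/V$. Summation by parts then bounds the sum by

$$
\frac{C(M+1)}{V|l\cdot\varpi|}\le\frac{C(M+1)}N.
$$

Hence $M\ge cN$ for large $N$.

## Appendix G: Derivation of the Finite-Size Formula

Equations (1) and (D1) give $\overline T=\sum_{\vec k\ne0}(1-\lambda_{\vec k})^{-1}$. By symmetry take $v_1>0$. Let $r_\pm=q_1(1\mp g_1)/4$, so that $r_+-r_-=v_1$. With $z=e^{2\pi ik_1/N_1}$ and $\zeta=2\pi k_2/N_2\in(-\pi,\pi]$,

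$$
1-\lambda_{-\vec k}=B(\zeta)-r_+z-r_-/z,\qquad B(\zeta)=\frac{q_1}2+\frac{q_2}2(1-\cos\zeta)-iv_2\sin\zeta .
$$

The row $k_2=0$ contributes $O(N\ln N)$, because there $|1-\lambda|\ge v_1|1-z|$.

Since $\operatorname{Re}B\ge r_++r_-$, the polynomial $r_+z^2-Bz+r_-$ has no root with $r_-/r_+<|z|<1$. Its roots therefore satisfy $|z_-|\le r_-/r_+$ and $|z_+|\ge1$, with $|z_+|>1$ for $\zeta\ne0$. The function $\Delta(\zeta)=r_+(z_+-z_-)$ is smooth and non-zero, and $\Delta(0)=v_1$.

For $k_2\ne0$, partial fractions give

$$
\frac1{N_1}\sum_{k_1}\frac1{1-\lambda}=\frac1\Delta\left[1+\frac1{z_+^{N_1}-1}+\frac{z_-^{N_1}}{1-z_-^{N_1}}\right].
$$

The last term is exponentially small. The first term, summed over $k_2$, is a Riemann sum for the Fourier representation $G=\int_{-\pi}^\pi d\zeta/(2\pi\Delta)$. Thus

$$
\overline T=GV+N_1\sum_{k_2\ne0}\frac1{\Delta\,(z_+^{N_1}-1)}+O(N\ln N).\tag{G1}
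$$

Expanding the root at $\zeta=0$ gives

$$
N_1\ln z_+=-2\pi i\alpha k_2+\beta k_2^2+O(N|\zeta|^3).
$$

Choose $\zeta_0$ small. The terms with $|\zeta|>\zeta_0$ are exponentially small, both in (G1) and in equation (16).

For $|\zeta|\le\zeta_0$, the exponent and its quadratic approximation both have real part at least $cN\zeta^2$. For $\operatorname{Re}x>0$, the function $(e^x-1)^{-1}$ is bounded by $1/\operatorname{Re}x$ and its derivative by $1/(\operatorname{Re}x)^2$. Dropping the cubic term and replacing $\Delta$ by $v_1$ therefore changes each summand by at most $C/(N|\zeta|)\le C/|k_2|$. The total change in $\overline T$ is $O(N\ln N)$. Pairing $k_2$ with $-k_2$ gives equation (16).

Finally, let $\|\cdot\|$ be the distance to the nearest integer, and suppose that $\|j\alpha\|\ge c/j$ for all $j\ge1$. The points $j\alpha$ with $0\le j\le J$ are then $c/J$ apart modulo one. Hence, for $J\geq2$,

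$$
\sum_{j=1}^J\|j\alpha\|^{-2}\le CJ^2,\qquad\sum_{j=1}^J\|j\alpha\|^{-1}\le CJ\ln J .
$$

Put $J=\lfloor N^{1/3}\rfloor$ and recall that $\beta$ is of order $1/N$. The terms $k\le J$ of equation (16) are at most $1+C\beta k^2\|k\alpha\|^{-2}$ in modulus, so they sum to $O(J)$.

For $k>J$, the bracket in equation (16) equals $2\sum_{j\ge1}e^{-j\beta k^2}\cos(2\pi jk\alpha)$. Summation by parts in $k$ bounds these terms together by

$$
C\sum_{j\ge1}\frac{e^{-j\beta J^2}}{\|j\alpha\|}=O(J\ln J),
$$

because $\beta J^2$ is of order $1/J$. This proves equation (17).
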